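\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb Z}_{\geq 0}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\leaf}{\operatorname{leaf}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Finiteness for equivariant tree models via matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Eggermont proved that the Zariski closures of tree models with
an Abelian symmetry group are cut out by equations whose degree does not
depend on the tree, and that membership can be decided in polynomial time.
We give a short proof of these results from linear algebra and Higman's
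lemma. It works for every finite group. The proof frees the root
distribution from the symmetry, writes a minimal counterexample as a product
of matrices, and compares leading monomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A tree model describes how a letter from a finite alphabet $B$, for instance
a nucleotide, changes as it is passed down from an ancestor to the species
alive today. The ancestor is the root $\rho$ of a finite tree $T$, and the
living species are the leaves.\footnote{Our trees have at least one edge,
and a leaf is a vertex of valency one. An unobserved root of valency one can
be deleted without changing the model.} The letter at the root has a
distribution $\pi$, and along an edge $p\to q$ pointing away from the root
it changes according to a stochastic $B\times B$-matrix $A_{pq}$. The word
$(b_l)_{l\in\leaf(T)}$ is then observed with probability
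\begin{equation}\label{eq:P}
P\big((b_l)_l\big)=\sum_{(b_q)_{q\text{ internal}}}
\pi(b_\rho)\prod_{p\to q}A_{pq}(b_p,b_q).
\end{equation}
Let a finite group $G$ act on $B$. The \emph{equivariant tree model} for
$(T,B,G)$, introduced in \cite{DK09}, consists of the distributions $P$
whose parameters satisfy $\pi(gb)=\pi(b)$ and $A_{pq}(gb,gb')=A_{pq}(b,b')$
for all $g\in G$. We study its Zariski closure, over $\RR$ or over $\CC$.

\begin{thm}[Main Theorem I]
Let a finite group $G$ act on a finite alphabet $B$. There is a number
$D=D(B,G)$ such that, whatever the tree $T$, polynomials of degree at most
$D$ cut out the Zariski closure of the model for $(T,B,G)$.
\end{thm}

\begin{thm}[Main Theorem II]
For fixed $G$ and $B$, one can decide in polynomial time, given a tree $T$
and a distribution $P$ on $B^{\leaf(T)}$, whether $P$ belongs to that
closure.
\end{thm}

Here $P$ is given as the full list of its entries. Time is counted in bit
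operations for rational entries and in arithmetic operations for real ones.

For Abelian $G$ both theorems are due to Draisma and Eggermont \cite{DE15},
who built on the case $G=\{1\}$ settled by Draisma and Kuttler \cite{DK14}.
They asked whether the results hold for all finite groups, and we know of no
earlier answer in this generality. More is known for certain toric models.
Micha{\l}ek \cite{Mic13} bounds the degrees needed to define their
projective schemes, and Micha{\l}ek and Ventura \cite{MV17} bound the
degrees of generators of the ideal when $B=G$ is Abelian. These toric
results do not cover arbitrary Abelian actions, not even the trivial one.

The proof in \cite{DE15} contracts tensors in blocks of $|G|$ factors along
$G$-invariant tensors and passes to a projective limit. Borel's fixed point
theorem is used to show that a flattening variety in this limit is defined
by finitely many orbits of equations; this step needs $G$ to be Abelian. The
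flattening variety is then shown to be equivariantly Noetherian by induction
over a stratification, and the result is carried back to finite trees.

We keep two ideas from \cite{DK14,DE15}: membership should be tested by
contractions, and a non-zero minor of maximal size determines a tensor from
boundedly many coordinates per factor. Three observations replace the steps
just listed.
\begin{enumerate}
\item If the root distribution of a star is allowed to be non-invariant,
then the model becomes stable under \emph{all} contractions of a single
factor. Averaging shows that the original model is the set of invariant
points of the larger one. So the group plays no part in the finiteness
argument.
\item A minimal counterexample has flattenings of bounded rank for a trivial
reason: its slices lie in the model. So no equations for a flattening
variety have to be found.
\item A tensor whose flattenings have bounded rank is a product of matrices
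of bounded size, in such a way that omitting a matrix is a contraction.
Higman's lemma applies directly to these products, so no limit and no
stratification are needed.
\end{enumerate}
Beyond textbook algebra we quote only Higman's lemma, on which the earlier
proofs also depend through a theorem of Cohen \cite{Coh67}. In particular,
we include proofs of the known reductions from trees to stars
\cite{AR08,DK09}.

Section~\ref{sec:tensor} states the two tensor theorems of \cite{DE15}.
Sections~\ref{sec:product} and~\ref{sec:finite} contain the whole finiteness
argument, and Section~\ref{sec:proofs} deduces the four main theorems from
it. Two limitations of \cite{DE15} remain: the results concern zero sets
rather than ideals, and the proof gives no value for $D$.

\section{The main results in terms of tensors}\label{sec:tensor}

Throughout, $G$ is a finite group, $K$ is an infinite field in which
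$|G|\neq0$, and vector spaces are finite-dimensional over $K$. Topological
terms refer to the Zariski topology. A set is \emph{defined in degree $D$}
if it is the common zero set of polynomials of degree at most $D$. This
property is preserved by intersections and by preimages under linear maps.

For vector spaces $V_i$ indexed by a finite set $I$ put
$V_I:=\bigotimes_{i\in I}V_i$, with $V_\emptyset=K$. For $J\subseteq I$, a
form $\xi\in V_J^*$ gives a linear map $V_I\to V_{I-J}$, the
\emph{contraction} along $\xi$, which we also denote by $\xi$. Likewise, a
tensor $\omega\in V_I$ gives a linear map $V_{I-J}^*\to V_J$, called a
\emph{flattening} of $\omega$. Its image is the \emph{support} of $\omega$
in $V_J$; this is the smallest subspace $W\subseteq V_J$ with
$\omega\in W\otimes V_{I-J}$.

A tensor has \emph{border rank} at most $k$ if it lies in the closure of the
set of sums of $k$ pure tensors. Its flattenings then have rank at most $k$.
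Neither contractions nor linear maps on the individual factors increase
border rank.

\begin{thm}[Main Theorem III]
Suppose that $G$ is Abelian and that all $G$-modules over $K$ are sums of
one-dimensional ones. For every $k$ there is an $M$ with the following
property. A tensor in a product of more than $M$ $G$-modules has border rank
at most $k$ if and only if this holds for all its contractions along
$G$-invariant forms that leave at most $M$ factors.
\end{thm}

This is the only result for which we take $G$ Abelian, and the other three
do not depend on it. The last main theorem allows the alphabet to vary over
the tree.

\begin{de}
A \emph{$G$-spaced tree} is a tree $T$ with a finite $G$-set $B_q$ at each
vertex $q$. Put $V_q:=K^{B_q}$ and $L(T):=V_{\leaf(T)}$. Given a
$G$-invariant function $A_{pq}:B_p\times B_q\to K$ for each edge $pq$,
define $\Psi_T(A)\in L(T)$ by
\[
\Psi_T(A)\big((b_l)_{l\in\leaf(T)}\big):=
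\sum_{(b_q)_{q\text{ internal}}}\ \prod_{pq}A_{pq}(b_p,b_q).
\]
The \emph{equivariant model} $\CV(T)$ is the closure of the image of
$\Psi_T$. It consists of $G$-invariant tensors.
\end{de}

\begin{thm}[Main Theorem IV]
For every $k$ there is a $D$ such that $\CV(T)$ is defined in degree $D$
whenever $T$ is a $G$-spaced tree with $|B_q|\leq k$ at all internal
vertices $q$.
\end{thm}

\section{Flattenings and matrix products}\label{sec:product}

Let $W\subseteq V_I$ be a subspace, and let $\xi$ and $\eta$ be contractions
of disjoint sets of factors. Then
\begin{equation}\label{eq:split}
\text{$\eta$ is injective on $W$ if it is injective on $W\cap\ker\xi$ and
on $\xi(W)$.}
\end{equation}
Indeed, if $w\in W$ and $\eta w=0$, then $\eta\xi w=\xi\eta w=0$, so
$\xi w=0$, and so $w=0$. This gives an elementary proof of a sharper form of
a lemma that is proved in \cite{DK14} with Borel's fixed point theorem.

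\begin{lm}\label{lm:bad}
Let $W\subseteq V_I$ be a non-zero subspace. Call $i\in I$ \emph{bad} for
$W$ if no contraction along an element of $V_i^*$ is injective on $W$. Then
fewer than $\dim W$ indices are bad.
\end{lm}

\begin{proof}
We use induction on $\dim W$. Suppose that some $i$ is bad, and choose
$u\in V_i^*$ with $u(W)\neq0$. Then $W':=W\cap\ker u$ and $W'':=u(W)$ are
both non-zero, and their dimensions add up to $\dim W$. Let $j\neq i$ be bad
for neither of them. Injectivity is an open condition and $K$ is infinite,
so some element of $V_j^*$ is injective on both, and by \eqref{eq:split} on
$W$. Hence at most $1+(\dim W'-1)+(\dim W''-1)=\dim W-1$ indices are bad
for $W$.
\end{proof}

We now regard tensors in $V^{\otimes m}$ as multilinear forms on $V^*$. The
formula below is the skeleton decomposition familiar from tensor trains
\cite{OT10}. What matters to us is that each of its square matrices can be
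specialised to the identity.

\begin{prop}\label{prop:product}
Let $\omega\in V^{\otimes m}$ be non-zero, and let $r$ be the largest rank
of a flattening of $\omega$. After a permutation of the factors, we can
write $m=a+n+b$ with $0\leq a,b<r$ and
\begin{equation}\label{eq:product}
\omega(x,x_1,\ldots,x_n,y)=\alpha(x)\,C_1(x_1)\cdots C_n(x_n)\,\beta(y),
\end{equation}
where
\[
\alpha:(V^*)^{\otimes a}\to K^{1\times r},\qquad
C_i:V^*\to K^{r\times r},\qquad
\beta:(V^*)^{\otimes b}\to K^{r\times1}
\]
are linear, and the image of each $C_i$ contains the identity matrix.
\end{prop}

\begin{proof}
Take a flattening of rank $r$. If one of its two sides has at least $r$
factors, then Lemma~\ref{lm:bad}, applied to the support on that side, lets
us contract one of those factors without lowering the rank. Repeat this
until the sides have $a<r$ and $b<r$ factors. Put these factors first and
last, respectively, and let $u_1,\ldots,u_n\in V^*$ be the forms used to
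contract the others. The bilinear form
$(x,y)\mapsto\omega(x,u_1,\ldots,u_n,y)$ has rank $r$, so there are
$p_1,\ldots,p_r\in(V^*)^{\otimes a}$ and
$q_1,\ldots,q_r\in(V^*)^{\otimes b}$ with
$\omega(p_s,u_1,\ldots,u_n,q_t)=\delta_{st}$. Define
\begin{align*}
\alpha(x)_t&:=\omega(x,u_1,\ldots,u_n,q_t),\\
C_i(x_i)_{st}&:=\omega(p_s,u_1,\ldots,u_{i-1},x_i,u_{i+1},\ldots,u_n,q_t),\\
\beta(y)_s&:=\omega(p_s,u_1,\ldots,u_n,y).
\end{align*}
Then $C_i(u_i)$ is the identity matrix.

Let $0\leq i\leq n$, let $v$ be a form on the first $a+i$ factors, and let
$w$ be a form on the others. Consider the $(r+1)\times(r+1)$-matrix of
values of $\omega$ whose rows are indexed by the
$p_s\otimes u_1\otimes\cdots\otimes u_i$ and $v$, and whose columns are
indexed by the $u_{i+1}\otimes\cdots\otimes u_n\otimes q_t$ and $w$. Its
upper left $r\times r$-block is the identity. Its determinant vanishes by
the maximality of $r$, which says that
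\[
\omega(v,w)=\sum_{s=1}^r
\omega(v,u_{i+1},\ldots,u_n,q_s)\,\omega(p_s,u_1,\ldots,u_i,w).
\]
Let $R_i$ be the row vector with entries
$\omega(x,x_1,\ldots,x_i,u_{i+1},\ldots,u_n,q_t)$, and take
$v=x\otimes x_1\otimes\cdots\otimes x_i$. For $i<n$, the choices
$w=x_{i+1}\otimes u_{i+2}\otimes\cdots\otimes u_n\otimes q_t$ give
$R_{i+1}=R_iC_{i+1}(x_{i+1})$. For $i=n$, the choice $w=y$ gives
$\omega(x,x_1,\ldots,x_n,y)=R_n\beta(y)$. Since $R_0=\alpha(x)$, this proves
\eqref{eq:product}.
\end{proof}

\section{Families of tensors stable under contraction}\label{sec:finite}

We use Higman's lemma in the following form, which incorporates Dickson's
lemma. Vectors are compared componentwise.

\begin{lm}[\cite{Hig52}]\label{lm:higman}
Fix $c,d\in\NN$, and consider words $(e_0;e_1,\ldots,e_n)$ of arbitrary
finite length with $e_0\in\NN^{c}$ and $e_1,\ldots,e_n\in\NN^{d}$. Every
infinite sequence of such words contains a word $(e_0;e_1,\ldots,e_n)$ and a
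later word $(e'_0;e'_1,\ldots,e'_{n'})$ such that $e_0\leq e_0'$ and
$e_1\leq e'_{i_1},\ldots,e_n\leq e'_{i_n}$ for some
$1\leq i_1<\cdots<i_n\leq n'$.
\end{lm}

Applying this lemma to leading monomials is an idea of Cohen \cite{Coh67};
see also \cite{AH07,HS12}. It yields the theorem from which all the main
theorems will follow.

\begin{thm}\label{thm:key}
Fix a vector space $V$ and a number $k$. For each $m\geq0$ let
$X_m\subseteq V^{\otimes m}$ be a closed set that contains $0$ and is stable
under permutations of the factors. Suppose that
\begin{enumerate}
\item every contraction of one factor maps $X_m$ into $X_{m-1}$, and
\item every flattening of an element of $X_m$ has rank at most $k$.
\end{enumerate}
Then there is an $M$ such that, for $m>M$, a tensor in $V^{\otimes m}$ lies
in $X_m$ if and only if all its contractions of one factor lie in $X_{m-1}$.
Moreover, there is a $D$ such that every $X_m$ is defined in degree $D$.
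\end{thm}

\begin{proof}
The second assertion follows from the first. By Hilbert's basis theorem some
$D$ works for $X_0,\ldots,X_M$, and each later $X_m$ is an intersection of
linear preimages of $X_{m-1}$.

Call $\omega\in V^{\otimes m}-X_m$ \emph{critical} if all its contractions
of one factor lie in $X_{m-1}$, and suppose that there are critical tensors
for arbitrarily large $m$. Expanding a critical tensor along a basis $(v_j)$
of the first factor gives $\omega=\sum_jv_j\otimes\omega_j$ with all
$\omega_j\in X_{m-1}$. So its flattenings have rank at most $k\dim V$, and
only finitely many triples $(a,b,r)$ occur when
Proposition~\ref{prop:product} is applied to critical tensors. Hence there
is an infinite sequence of critical tensors of the form \eqref{eq:product},
all with the same $(a,b,r)$, and with $n=n_1<n_2<\cdots$.

Let $E$ be the vector space of pairs $(\alpha,\beta)$, let
$H:=\Hom(V^*,K^{r\times r})$, and let
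$F_n:E\times H^n\to V^{\otimes(a+n+b)}$ be the polynomial map given by
\eqref{eq:product}. Let $H_1\subseteq H$ be the set of maps whose image
contains the identity matrix, and put
\[
Z_n:=\{z\in E\times H_1^n\mid F_n(z)\in X_{a+n+b}\}.
\]
The $t$-th critical tensor is $F_{n_t}(z_t)$ for some
$z_t\in E\times H_1^{n_t}$. Omitting a matrix $C_i\in H_1$ from
\eqref{eq:product} amounts to contracting the corresponding factor. So if
$n<n_t$, and if $\delta:E\times H^{n_t}\to E\times H^n$ omits some of the
$C_i$ and keeps the others in order, then
\begin{equation}\label{eq:delete}
\delta(Z_{n_t})\subseteq Z_n\qquad\text{and}\qquad\delta(z_t)\in Z_n.
\end{equation}
The first statement holds by (1), and the second by criticality and (1).

Fix coordinates on $E$ and $H$. List the variables on $E\times H^n$ factor
by factor, from left to right, and order monomials lexicographically. For
each $t$ there is a polynomial $f_t$ on $E\times H^{n_t}$ that vanishes on
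$Z_{n_t}$ but not at $z_t$: pull back a suitable equation of
$X_{a+n_t+b}$. Choose such an $f_t$ with the smallest possible leading
monomial.

The exponents of these leading monomials are words as in
Lemma~\ref{lm:higman}. Composition with a map $\delta$ renames variables
without changing their order, so it takes leading monomials to leading
monomials. The lemma therefore gives $s<t$ and a map
$\delta:E\times H^{n_t}\to E\times H^{n_s}$ as above such that the leading
monomial of $f_s\circ\delta$ divides that of $f_t$. By \eqref{eq:delete},
$f_s\circ\delta$ vanishes on $Z_{n_t}$ and also at $z_t$. Subtract from
$f_t$ the product of $f_s\circ\delta$ with the quotient of the two leading
terms. The result vanishes on $Z_{n_t}$, does not vanish at $z_t$, and has a
smaller leading monomial than $f_t$. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

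We begin with stars. Fix a $G$-set $B$ with $|B|\leq k$. For $G$-modules
$V_1,\ldots,V_m$ let $X(V_1,\ldots,V_m)$ be the closure of the set of
tensors
\begin{equation}\label{eq:star}
\sum_{b\in B}\lambda(b)\,\phi_1(b)\otimes\cdots\otimes\phi_m(b),
\end{equation}
where the maps $\phi_i:B\to V_i$ are $G$-equivariant and $\lambda:B\to K$ is
\emph{arbitrary}. Tensor products of $G$-linear maps send these varieties
into one another. Put
\[
V:=K[G]^k\qquad\text{and}\qquad X_m:=X(V,\ldots,V)\subseteq V^{\otimes m}.
\]
Contracting the $i$-th factor of \eqref{eq:star} along any form $u$ just
replaces $\lambda(b)$ by $\lambda(b)u(\phi_i(b))$, and the flattenings of
\eqref{eq:star} have rank at most $k$. So Theorem~\ref{thm:key} applies to
the $X_m$.

Models with a non-invariant root distribution already appear in
\cite[Section~3]{DK09}. Their use to us lies in the first part of the next
lemma. The second part is the usual reduction to a fixed space at the
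leaves; compare \cite{AR08,DE15}.

\begin{lm}\label{lm:star}
Let $T$ be a $G$-spaced star with the set $B$ at its centre and the spaces
$V_1,\ldots,V_m$ at its leaves. Then $\CV(T)$ is the set of $G$-invariant
tensors in $X(V_1,\ldots,V_m)$. Moreover, $\omega\in L(T)$ lies in $\CV(T)$
if and only if
\begin{enumerate}
\item $\omega$ is $G$-invariant,
\item for each $i$, the support $W_i$ of $\omega$ in $V_i$ has dimension at
most $k$, and
\item $(\psi_1\otimes\cdots\otimes\psi_m)\omega\in X_m$ for all $G$-linear
maps $\psi_i:V_i\to V$.
\end{enumerate}
Given (1) and (2), it suffices to check (3) for a single tuple in which each
$\psi_i$ is injective on $W_i$.
\end{lm}

\begin{proof}
The image of $\Psi_T$ consists of the tensors \eqref{eq:star} with
$\lambda=1$. Acting by $g\in G$ on \eqref{eq:star} replaces $\lambda(b)$ by
$\lambda(g^{-1}b)$. So averaging over $G$ makes $\lambda$ invariant, after
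which it can be absorbed into $\phi_1$. Hence averaging maps
$X(V_1,\ldots,V_m)$ into $\CV(T)$. As it fixes invariant tensors, the first
assertion follows, and with it the necessity of (1)--(3).

Assume (1) and (2). Choose forms $\ell_1,\ldots,\ell_k\in V_i^*$ whose
restrictions span $W_i^*$. Then
\begin{equation}\label{eq:psi}
\psi_i(v):=\Big(\sum_{g\in G}\ell_j(g^{-1}v)\,g\Big)_{j=1,\ldots,k}
\end{equation}
is $G$-linear and injective on $W_i$. Now let the $\psi_i$ be any maps with
these two properties. By (1), $W_i$ is a submodule, so Maschke's theorem
gives a $G$-linear $\theta_i:V\to V_i$ such that $\theta_i\psi_i$ is the
identity on $W_i$. If $(\bigotimes_i\psi_i)\omega$ lies in $X_m$, then its
image $\omega$ under $\bigotimes_i\theta_i$ lies in $X(V_1,\ldots,V_m)$, and
hence in $\CV(T)$.
\end{proof}

For an internal vertex $q$ of a $G$-spaced tree $T$, let $\flat_qT$ be the
star with $B_q$ at its centre and with one leaf for each component of $T-q$.
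That leaf carries the product of the sets $B_l$ over the leaves $l$ of $T$
in the component, so that $L(\flat_qT)=L(T)$. The next lemma is the
set-theoretic part of \cite[Theorem~1.7]{DK09}; for $G=\{1\}$ it goes back
to \cite{AR08}.

\begin{lm}\label{lm:tree}
If $T$ has an internal vertex, then
$\CV(T)=\bigcap_{q\text{ internal}}\CV(\flat_qT)$.
\end{lm}

\begin{proof}
We use induction on the number of internal vertices, the case of one being
trivial. Let $pq$ be an edge between internal vertices. Let $S_p$ and $S_q$
be the products of the sets $B_l$ over the leaves on the side of $p$ and of
$q$, respectively. Let $T_p$ arise from $T$ by replacing the side of $q$
with a single leaf carrying $S_q$, and define $T_q$ symmetrically. The stars
associated with $T$ are those associated with $T_p$ together with those
associated with $T_q$. So it suffices to show that
$\CV(T)=\CV(T_p)\cap\CV(T_q)$.

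View elements of $L(T)$ as $S_p\times S_q$-matrices. The parameters on the
side of $p$ combine into an invariant $S_p\times B_p$-matrix $Q$, and those
on the side of $q$ into an invariant $B_q\times S_q$-matrix $R$. The images
of $\Psi_T$, $\Psi_{T_p}$ and $\Psi_{T_q}$ consist of the products $QAR$,
$QA'$ and $A''R$, respectively, where $Q$ and $R$ arise in this way and
$A,A',A''$ are arbitrary invariant matrices of the appropriate formats. This
gives the inclusion $\subseteq$.

Conversely, let $\omega\in\CV(T_p)\cap\CV(T_q)$, and choose a matrix
$\gamma$ with $\omega\gamma\omega=\omega$. Since $\omega$ is invariant, we
may average and take $\gamma$ invariant. Then
$(QA')\gamma(A''R)=Q(A'\gamma A'')R$ always lies in $\CV(T)$. Passing to
closures, one argument at a time, gives
$\CV(T_p)\,\gamma\,\CV(T_q)\subseteq\CV(T)$. In particular
$\omega=\omega\gamma\omega\in\CV(T)$.
\end{proof}

\begin{proof}[Proof of Main Theorem IV]
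If $T$ is a single edge, then $\CV(T)$ is a linear space. Otherwise
Lemma~\ref{lm:tree} reduces us to stars. In Lemma~\ref{lm:star}, condition
(1) is linear, condition (2) is given by minors of size $k+1$, and condition
(3) is defined in the degree that Theorem~\ref{thm:key} provides for the
$X_m$. That degree depends only on $k$ and the $G$-set $B$, and there are
only finitely many $G$-sets with at most $k$ elements up to isomorphism.
\end{proof}

\begin{proof}[Proof of Main Theorem I]
Take $K=\RR$ or $\CC$, and put $B_q=B$ for all $q$. Let $Y$ be the closure
of the model, and let $\Sigma(\omega)$ be the sum of the entries of
$\omega\in L(T)$. By Main Theorem IV it suffices to show that
\begin{equation}\label{eq:stoch}
Y=\{\omega\in\CV(T)\mid\Sigma(\omega)=1\}.
\end{equation}
The inclusion $\subseteq$ follows by absorbing $\pi$ into an edge at the
root.

For the converse we rescale parameters, as in \cite[Section~3]{DK09}.
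Consider the affine space of invariant parameters $(\pi,A)$ over $K$ in
which $\pi$ and all rows sum to $1$. The stochastic parameters are dense in
it, since they include all its real points near the one with all entries
$1/|B|$. So \eqref{eq:P} maps this whole affine space into $Y$.

Now let the $A_{pq}$ be arbitrary invariant matrices. Working towards the
root, define invariant functions on $B$ by
\[
h_p(b):=\prod_{q:\,p\to q}s_{pq}(b),\qquad
s_{pq}(b):=\sum_{b'\in B}A_{pq}(b,b')h_q(b'),
\]
where an empty product is $1$. Then $\sigma:=\sum_bh_\rho(b)$ equals
$\Sigma(\Psi_T(A))$. The set $U$ of those $A$ for which $\sigma$ and all
$s_{pq}(b)$ are non-zero is open. It contains the point with all entries
$1$, so it is dense. For $A\in U$ the parameters
\[
\pi(b):=h_\rho(b)/\sigma,\qquad
A'_{pq}(b,b'):=A_{pq}(b,b')h_q(b')/s_{pq}(b)
\]
lie in the affine space above. When they are inserted into \eqref{eq:P}, the
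factors $h_q$ and $s_{pq}$ cancel, and we obtain $\Psi_T(A)/\sigma$. So the
map $\omega\mapsto\omega/\Sigma(\omega)$, which is continuous where
$\Sigma\neq0$, sends the dense subset $\Psi_T(U)$ of $\CV(T)$ into $Y$. It
therefore sends every $\omega\in\CV(T)$ with $\Sigma(\omega)\neq0$ into $Y$,
and \eqref{eq:stoch} follows.
\end{proof}

\begin{proof}[Proof of Main Theorem II]
We may assume that $k:=|B|\geq2$. Let $N$ be the number of entries of $P$,
so that $T$ has at most $\log_2N$ leaves, and let $d:=\dim V$. Take $M$ from
Theorem~\ref{thm:key}, and build into the algorithm finite sets of equations
for $X_0,\ldots,X_M$, of degree at most $D$, say. These can be taken with
coefficients in $\QQ$, as the parameterisation \eqref{eq:star} is defined
over $\QQ$.

If $T$ is a single edge, we only have to test invariance. Otherwise, by
\eqref{eq:stoch} and Lemma~\ref{lm:tree}, we must test whether
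$P\in\CV(\flat_qT)$ for each internal $q$. There are $O(\log N)$ distinct
such stars, each with $m\leq\log_2N$ leaves. Linear algebra decides
conditions (1) and (2) of Lemma~\ref{lm:star}, and finds coordinate forms
$\ell_j$ to use in \eqref{eq:psi}. It remains to decide whether
$\omega:=(\bigotimes_i\psi_i)P$, which has $d^m$ entries, lies in $X_m$.

For $m\leq M$ we evaluate the stored equations. For $m>M$, repeated use of
Theorem~\ref{thm:key} shows that $\omega\in X_m$ if and only if
\[
(u_j)_{j\in J}\longmapsto f\Big(\big(\textstyle\bigotimes_{j\in J}u_j\big)(\omega)\Big)
\]
vanishes on $(V^*)^J$ for every set $J$ of $m-M$ factors and every stored
equation $f$ of $X_M$. This is a polynomial in at most $dm$ variables, of
degree at most $D$ in each. So it is zero if and only if it vanishes at all
points with coordinates in $\{0,\ldots,D\}$. For each $f$ this takes at most
$2^m(D+1)^{dm}=N^{O(1)}$ evaluations, each of which costs $N^{O(1)}$
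operations. For rational $P$ the bit sizes stay polynomial, since apart from
Gaussian elimination we only evaluate fixed polynomials at linear
combinations of the entries of $P$ with integer coefficients of size
$N^{O(1)}$.
\end{proof}

For Main Theorem III we need an invariant version of Lemma~\ref{lm:bad}. A
similar statement is proved in \cite[Section~3]{DE15} by a fixed point
argument.

\begin{lm}\label{lm:invariant}
Let $G$ and $K$ be as in Main Theorem III, let the $V_i$ be $G$-modules, and
let $W\subseteq V_I$ be a non-zero subspace of dimension at most $r$. If
$|I|\geq r|G|^r$, then for some non-empty $J\subseteq I$ there is an
invariant $\xi\in V_J^*$ that is injective on $W$.
\end{lm}

\begin{proof}
We maintain a list of non-zero spaces whose dimensions add up to $\dim W$,
starting with $W$ alone. In each round we take $|G|^r$ indices that have not
been used before. For each listed space choose $G$-eigenvectors in the
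corresponding $V_i^*$ such that contraction along their product is non-zero
on that space. Their characters attach to each index an element of
$\widehat G^{s}$, where $\widehat G$ is the character group and $s\leq r$ is
the length of the list. Two of the $|G|^r+1$ partial products of these
elements coincide, so the product over some non-empty set $J$ of the indices
is trivial. Thus, for each listed space, some invariant element of $V_J^*$
is non-zero on it, and a general invariant $\xi\in V_J^*$ is non-zero on all
of them.

If $\xi$ is not injective on some listed space, replace that space by the
kernel and the image of $\xi$ on it, and start a new round. The list grows
each time, so there are at most $r$ rounds. The last $\xi$ is injective on
all listed spaces, and hence on $W$ by repeated use of \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Main Theorem III]
Contractions do not increase border rank, which gives one direction. For the
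other, let $\omega\in V_1\otimes\cdots\otimes V_m$ have border rank greater
than $k$. Apply linear maps $\psi_i:V_i\to K^{k+1}$ one at a time, each of
maximal rank on the support in $V_i$ of the current tensor. Each map is
either injective on that support, so that it can be undone, or produces a
flattening of rank $k+1$. So the border rank stays greater than $k$.

Theorem~\ref{thm:key} applies to the varieties of tensors of border rank at
most $k$ in the powers of $K^{k+1}$; let $M_0$ be the resulting bound. We
obtain a set $S$ of at most $M_0$ indices, with complement $I$, and a form
$\eta\in V_I^*$ such that $\eta(\omega')$ has border rank greater than $k$.
Here $\omega'\in(K^{k+1})^{\otimes S}\otimes V_I$ arises from $\omega$ by
applying only the $\psi_i$ with $i\in S$.

The support $W$ of $\omega'$ in $V_I$ has dimension at most
$r:=(k+1)^{M_0}$. Repeated use of Lemma~\ref{lm:invariant} gives
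$J\subseteq I$ with $|I-J|<r|G|^r$ and an invariant $\xi\in V_J^*$ that is
injective on $W$. Then $\eta$ agrees on $W$ with $\eta'\circ\xi$ for some
$\eta'\in V_{I-J}^*$. So $\eta(\omega')$ arises from $\xi(\omega)$ by linear
maps on factors and a contraction, and $\xi(\omega)$ has border rank greater
than $k$. Thus $M:=M_0+r|G|^r$ has the required property.
\end{proof}

\end{document}
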